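\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R^n_{\geq0}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ii}{\mathbf i}
\newcommand{\mc}{\mathcal}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\begin{document}
\title{Limit Theorems Under Many Linear Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
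\begin{abstract}
We consider $n$ non-negative random variables, uniformly distributed subject to $m$ linear constraints. For fixed $m$, Gamboa and Venker proved a Central Limit Theorem for their linear combinations. We prove a Berry--Esseen bound of optimal order in total variation, with constants independent of $m$ and $n$. It gives a necessary and sufficient condition for asymptotic normality whenever each variable has a vanishing share in the constraints, and this covers the whole range $m=o(n)$. The variables have to be scaled by their means. For evenly spread constraints, we show that the maximum entropy scaling works for $m=o(n^{2/3})$ and the maximum entropy centering for $m=o(n^{1/2})$, and that both thresholds are sharp. We also prove a sharp bound that requires no assumption on the constraints.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and overview of the results}
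Independent random variables that are conditioned on a few constraints usually still obey the Central Limit Theorem (CLT), with a variance reduced by an orthogonal projection. This paper determines how many constraints can be imposed before this picture breaks down, in the basic case of non-negative variables and linear constraints.

The setting is the one of Gamboa and Venker \cite{GV}. Let $A$ be a real $m\times n$ matrix of rank $m<n$ and let $b\in\R^m$. We assume throughout that the polytope
\[
K_n:=\{x\in\Rp:Ax=b\}
\]
is compact and contains a point with positive coordinates. Let $X$ be uniformly distributed on $K_n$. For $\lambda\in\R^n$ outside the row space of $A$ we study
\[
S_n:=\sum_{j=1}^n\lambda_j(X_j-\E X_j).
\]
The main theorem of \cite{GV} gives asymptotic normality of $S_n$ with an explicit variance. It assumes that $m$ is fixed and that each variable is negligible both in $S_n$ and in the constraints. Its proof applies dominated convergence to an $m$-dimensional Fourier integral and provides no rate.

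The share of the $j$-th variable in the constraints is measured by a leverage score $h_j\in[0,1]$, and these scores add up to $m$. All variables can therefore be negligible only if $m=o(n)$. Our main result, Theorem \ref{main}, shows that no further restriction on $m$ is needed, and it gives the optimal rate of convergence. It measures $X_j$ in units of $\E X_j$, whereas \cite{GV} uses the entropy center of $K_n$. Theorem \ref{entropy} determines how far that choice remains valid. Theorem \ref{free} removes the assumption on the constraints altogether. For fixed $m$ it yields the CLT in the presence of variables that are not negligible in the constraints, a case left for future work in \cite[Section 3]{GV}.

We use no Fourier inversion. The core of the proof is a dimension-free bound on the inverse covariance matrix of a Gaussian measure restricted to the orthant, Proposition \ref{core}, which we obtain by an induction over length scales.

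\section{Main results}
\subsection{Notation}
The letters $c,C$ denote positive absolute constants, which may change from line to line. We write $N$ for a standard normal variable and $Y_1,Y_2,\dots$ for independent exponential variables of mean $1$. Products, quotients and powers of vectors are taken coordinatewise, $[v]$ is the diagonal matrix with diagonal $v$, and $\one=(1,\dots,1)$. The Euclidean and operator norms are $\|\cdot\|$, and the maximum norm is $\|\cdot\|_{\max}$. The symbols $\|\cdot\|_2$ and $\|\cdot\|_4$ denote $L^p$ norms of random variables.

Given a \emph{center} $z\in K_n$ with positive coordinates, let $P$ be the orthogonal projection onto $F:=\ker(A[z])$, let $Q:=I-P$, and set
\[
h_j:=Q_{jj},\qquad h:=\max_jh_j,\qquad \s:=\|P(z\lambda)\|,\qquad\theta:=\s^{-1}P(z\lambda).
\]
Then $\theta$ is a unit vector in $F$ and $\s^{-1}S_n=\ip{\theta}{(X-\E X)/z}$. Since
\begin{equation}\label{lev}
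h_j=\max\{v_j^2:v\in F^\perp,\ \|v\|=1\},
\end{equation}
changing each $z_i$ by a factor between $1/2$ and $2$ changes each $h_j$ by a factor of at most $16$.

We use two centers. The first is the barycenter $\E X$. The second is the \emph{entropy center} $1/w$, which maximizes $\sum_j\log x_j$ on $K_n$. By the Lagrange condition, $w$ lies in the row space of $A$. We put $S_n^*:=\ip{\lambda}{X-1/w}$. For $z=1/w$ we have, in the notation of \cite{GV}, $z\lambda=\hat\lambda$ and $Q=\hat A^t\hat A$. So $\s$ is the normalization used there, and $\|\hat A\|_{\max}^2\le h\le m\|\hat A\|_{\max}^2$.

\subsection{Statements of main results}
\begin{theorem}\label{main}
Let $z=\E X$ and assume $h\le c$. Then
\begin{equation}\label{BE}
\tv(\s^{-1}S_n,N)\le C\Big(\Big|\sum_j\theta_j^3\Big|+\sum_j\theta_j^4+\sum_jh_j\theta_j^2\Big).
\end{equation}
Moreover, $|\s^{-2}\Var S_n-1|\le C\sum_jh_j\theta_j^2$, and for all $t\in\R$
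\begin{equation}\label{cf}
\Big|\E e^{\ii tS_n/\s}-\E e^{\ii t\sum_j\theta_j(Y_j-1)}\Big|\le C\sqrt h\,(t^2+|t|^3).
\end{equation}
\end{theorem}

In asymptotic statements, $m$, $A$, $b$ and $\lambda$ may depend on $n$ in any way.

\begin{cor}\label{iff}
Let $z=\E X$ and assume $h\to0$ as $n\to\infty$.
\begin{enumerate}
\item $\s^{-1}S_n\to N$ in distribution if and only if $\|\theta\|_{\max}\to0$.
\item For fixed $k$ and distinct indices $j_1,\dots,j_k$, the vector $(X_{j_i}/z_{j_i})_{i\le k}$ converges in distribution to $(Y_1,\dots,Y_k)$.
\end{enumerate}
\end{cor}

The entropy center is much easier to compute than the barycenter. The next two theorems are stated in terms of it.

\begin{theorem}\label{entropy}
Let $z=1/w$ and assume $h\sqrt m\le c$. Then $\max_j|w_j\E X_j-1|\le Ch\sqrt m$ and
\[
\tv(\s^{-1}S_n,N)\le C\Big(\sum_j|\theta_j|^3+h\sqrt m\Big),\qquad \s^{-1}|S_n^*-S_n|\le C\sqrt{hm}.
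\]
If $h\sqrt m\to0$, both conclusions of Corollary \ref{iff} hold for this center.
\end{theorem}

\begin{theorem}\label{free}
Let $z=1/w$. With no assumption on $h$,
\[
\tv(\s^{-1}S_n,N)+\tv(\s^{-1}S_n^*,N)\le Cm\|\theta\|_{\max}.
\]
\end{theorem}

\begin{rem}
\begin{enumerate}
\item Under the hypotheses of \cite[Theorem 2.1]{GV}, $m$ is fixed, $h\to0$, and $\|\theta\|_{\max}\le\s^{-1}(\|\hat\lambda\|_{\max}+\sqrt h\|\hat\lambda\|)\to0$. Hence each of Theorems \ref{entropy} and \ref{free} contains that result.
\item If a transitive group of coordinate permutations preserves $K_n$, the two centers coincide and $h_j=m/n$. The last term of \eqref{BE} is then $m/n$. For the polytope of non-negative $k\times\dots\times k$ arrays of order $d$ with all line sums equal to $1$, we have $m/n\le d/k$. The case $d=2$ is that of doubly stochastic matrices, where $\theta$ is proportional to the doubly centered matrix of weights.
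\item If $h$ does not tend to $0$, then $\s^2$ is in general not the asymptotic variance, see Example \ref{ex1}. For small fixed $h$, we do not determine when $S_n$ divided by its true standard deviation is asymptotically normal.
\end{enumerate}
\end{rem}

\subsection{Related results}
The closest work is \cite{GV}, from which we take the model, the form of the variance and the Gaussian softening of the constraints. For fixed $m$ it also proves that the marginals become exponential. Cromwell and Venker \cite{CV} prove a CLT under a single non-linear constraint. The maximum entropy approach to polytopes is due to Barvinok and Hartigan \cite{BH}, who use it to compute volumes; see also \cite{BR}. For doubly stochastic matrices, part (2) of Corollary \ref{iff} was proved in a stronger form by Chatterjee, Diaconis and Sly \cite{CDS}.

Klartag's CLT \cite{K07} holds for every convex body, but for most directions rather than a prescribed one. For isotropic bodies that are invariant under coordinate reflections, he obtained the bound $C\sum_j\theta_j^4$ in Kolmogorov distance \cite{K09}. Inequality \eqref{BE} is an analogue that requires no symmetry.

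Several known ideas enter the proofs. Lemma \ref{var} is a form of the Helffer--Sj\"ostrand representation \cite{HS}. Its use one coordinate at a time follows the $H^{-1}$ method of \cite{K09,BaK}, and its use as a Stein kernel is as in \cite{CFP}. Section \ref{sec:core} uses Eldan's stochastic localization \cite{El}, in the form of conditioning on noisy observations \cite{KP}. Passing covariance bounds backwards along a localization is in the spirit of \cite{AKV}. The numbers $p_j\mu_j$ below correspond to cone volumes of facets, and the bound $p_j\mu_j\le1$ is related to the subspace concentration inequality of \cite{HL}. Finally, Theorems \ref{main} and \ref{entropy} rely on the recent proof of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL,BK}, stated as \eqref{KLS} below. Theorem \ref{free} does not need it.

The paper continues as follows. Section \ref{sec:ex} shows that the assumptions and rates are sharp. Section \ref{sec:approx} replaces the uniform distribution by truncated Gaussian measures, whose covariance is studied in Sections \ref{sec:var} and \ref{sec:core}. Theorem \ref{main} and its corollary are proved in Section \ref{sec:asym}, and Theorems \ref{entropy} and \ref{free} in Section \ref{sec:ent}.

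\section{On the assumptions and the rates}\label{sec:ex}
A \emph{block} is a set of variables with identical columns in $A$. Both centers are constant on a block. Every vector that is supported on a block and has sum zero lies in $F$, so $h_j\le1/L$ on a block of size $L$. Given their sums, the blocks are independent and uniform on simplices. A block of size $L$ with sum $r$ contributes a factor $r^{L-1}$ to the volume and, up to a constant, $L\log r$ to the maximum of $\sum_j\log x_j$. Below, $L$ is even. In the last three examples $L\to\infty$, and $a>0$ is fixed but arbitrarily small.

\begin{ex}[Each term of \eqref{BE} is needed]\label{ex1}
Take $m$ blocks of size $L$, each with sum $L$. Then $h_j=1/L=m/n$ and $\Cov X=\frac{L}{L+1}P$. Let $\theta_j=\pm n^{-1/2}$, with balanced signs in each block. As $m\to\infty$, the first two terms of \eqref{BE} vanish, and $\s^{-1}S_n$ converges to a centered normal variable of variance $L/(L+1)$. Its distance from $N$ is of order $h$.

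Next take $m=1$ and let $L\to\infty$, with $\lambda$ a fixed unit vector having $k$ non-zero entries $\pm k^{-1/2}$. Then $\s^{-1}S_n\to\sum_j\lambda_j(Y_j-1)$. By the Edgeworth expansion, the distance of this limit from $N$ is of order $k^{-1/2}=|\sum\lambda_j^3|$ for equal signs, and of order $k^{-1}=\sum\lambda_j^4$ for balanced signs.
\end{ex}

\begin{ex}[The entropy scaling needs $h\sqrt m\to0$]
Take $k=\lfloor aL^2\rfloor$ blocks of size $L$ with a common sum $r$, one block of size $kL+L^2$ with sum $2-r$, and a last block of size $L$ with sum $r-1+1/L$. Here $r$ is free, so $m=k+1$, which is of order $n^{2/3}$. Also $h\le1/L=O(m/n)$ and $\limsup h\sqrt m\le\sqrt a$.

The entropy center has $r=1$, because $kL-(kL+L^2)+L^2=0$. Let $v=L(r-1)+1$ be the ratio of the last block sum to its value at that center. The logarithm of the density of $v$ is concave, with derivative
\[
\frac1L\Big(\frac{k(L-1)}r-\frac{kL+L^2-1}{2-r}\Big)+\frac{L-1}v=L\Big(\frac1v-1-a(2v-1)\Big)+O(1)
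\]
for fixed $v>0$. So $v$ converges in probability to the zero $v_a\in(1/2,1)$ of the last bracket. If $\theta$ is supported on the last block, with balanced entries $\pm L^{-1/2}$, then $\s^{-1}S_n\to v_aN$.
\end{ex}

\begin{ex}[The entropy centering needs $hm\to0$]
Take $k=\lfloor aL\rfloor$ blocks of size $L$ with a common sum $r$, and one block of size $kL$ with sum $2-r$. Then $m=k$ is of order $n^{1/2}$, $h\le2m/n$ and $hm\le a$. Let $\theta_j=n^{-1/2}$ on the small blocks and $\theta_j=-n^{-1/2}$ on the large one. The entropy center has $r=1$, and $r/2$ has the beta distribution with parameters $kL-k+1$ and $kL$. Hence
\[
\s^{-1}S_n^*=\sqrt n\,(r-1)\to N-\sqrt{a/2}.
\]
Since $m\|\theta\|_{\max}\to\sqrt{a/2}$, the bound of Theorem \ref{free} is attained up to a constant.
\end{ex}

\begin{ex}[A non-Gaussian limit]
Take two blocks of size $L$ with sums $1\pm r$. For each $i\le k:=\lfloor a\sqrt{2L}\rfloor$, add the four variables $1\pm r\pm v_i$, where $r$ and the $v_i$ are free. Then $m=3k+1$, and by symmetry both centers have $r=v_i=0$. Let $\theta_j=\pm n^{-1/2}$ according to the sign in front of $r$. The density of $r$ is proportional to $(1-r^2)^{L-1}(1-|r|)^k$. So $\s^{-1}S_n=\sqrt n\,r$ has a limiting density proportional to $e^{-s^2/2-a|s|}$.

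Here $m\|\theta\|_{\max}\to3a$. Thus the sufficient condition $m\|\theta\|_{\max}\to0$ from Theorem \ref{free} is sharp even if the true mean and variance are used. The right-hand side of \eqref{BE} tends to $0$ in this example, so the assumption $h\le c$ cannot be removed from Theorem \ref{main}.
\end{ex}

\section{An approximation by truncated Gaussian measures}\label{sec:approx}
We use the following facts on log-concave laws. Marginals of log-concave densities are log-concave. A centered log-concave real variable $\xi$ satisfies
\begin{equation}\label{L1}
\mathbb P(|\xi|>t\|\xi\|_2)\le Ce^{-ct},\qquad\|\xi\|_4\le C\|\xi\|_2,
\end{equation}
see \cite[Chapter 2]{BGVV}. A variable $\xi\ge0$ with log-concave density $f$ has an increasing hazard rate, and therefore \cite{BP}
\begin{equation}\label{L2}
\Var\xi\le(\E\xi)^2,\qquad f(0)\,\E\xi\le1.
\end{equation}
By \cite[Theorem 1.1]{BKL}, every log-concave random vector $X$ and every locally Lipschitz, square integrable $g$ satisfy
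\begin{equation}\label{KLS}
\Var g(X)\le C\,\|\Cov X\|\;\E\|\nabla g(X)\|^2.
\end{equation}

\begin{lemma}\label{soft}
Let $F$ be a subspace of codimension $k$ with $F\cap\Rp=\{0\}$, let $Q$ be the projection onto $F^\perp$, and let $x_0$ have positive coordinates. For continuous $g$ of at most exponential growth,
\[
\lim_{\g\to\infty}\Big(\frac\g{2\pi}\Big)^{k/2}\int_{\Rp}g(x)\,e^{-\g\|Q(x-x_0)\|^2/2}\,dx=\int_{(x_0+F)\cap\Rp}g .
\]
\end{lemma}
\begin{proof}
Write $x=x_0+v+\g^{-1/2}v'$ with $v\in F$ and $v'\in F^\perp$. For almost all $v$, no coordinate of $x_0+v$ vanishes, so the integrand converges almost everywhere. On the orthant $\|x\|\le D\|Qx\|$ for some $D$. Hence $\|x\|+\|v\|\le D'(1+\|v'\|)$ for $\g\ge1$, and dominated convergence applies.
\end{proof}

Until the end of the proof of Proposition \ref{softmain} we work in the following framework. Fix a positive semidefinite matrix $B$ with $\ker B\cap\Rp=\{0\}$. Let $Q$ be the projection onto its range, and put $q_j:=Qe_j$, $h_j:=Q_{jj}=\|q_j\|^2$ and $h:=\max_jh_j$. A \emph{state} is a probability measure $\nu$ on $\Rp$ with density proportional to $e^{-U}$, where
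\[
U(x)=\tfrac12\ip{(B+[\beta])x}{x}-\ip yx,\qquad\beta\in\Rp,\ y\in\R^n.
\]
States are log-concave and have Gaussian tails. For $X\sim\nu$ set
\[
\mu:=\E X,\qquad\Sigma:=\Cov X,\qquad J:=\Sigma^{-1}-B,\qquad\zeta:=BX,\qquad\e_j:=\Cov(X_j,\zeta_j),
\]
and let $p_j$ be the density of $X_j$ at $0$. Integration by parts gives
\begin{gather}
p_j=\E\,\partial_jU=\E\zeta_j+\beta_j\mu_j-y_j,\label{p}\\
\E\,\partial_jg=\E[g\,\partial_jU]\quad\text{if $g\in H^1(\nu)$ vanishes on }\{x_j=0\}.\label{ibp}
\end{gather}
Taking $g=x_j$, we obtain
\begin{equation}\label{one}
1=p_j\mu_j+\beta_j\Sigma_{jj}+\e_j.
\end{equation}

\section{A variational formula for the inverse covariance}\label{sec:var}
Let $\mc H$ be the space of vector fields $V\in H^1(\nu;\R^n)$ such that each $V_j$ has zero trace on $\{x_j=0\}$. Call $V$ a \emph{test field} if it is smooth with bounded support and each $V_j$ vanishes near $\{x_j=0\}$. Test fields are dense in $\mc H$, as one sees by cutting off, translating and mollifying each component. For $\om\in(0,\infty)^n$ define
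\[
\|DV\|_\om^2:=\sum_{i,j}\frac{\om_i}{\om_j}(\partial_jV_i)^2,\qquad
\mc E(V):=\E\Big[\|DV\|_\om^2+\ip{B(V-\E V)}{V-\E V}+\sum_j\beta_jV_j^2\Big].
\]

\begin{lemma}\label{var}
For every state, every $\om$ and every $u\in\R^n$,
\[
\ip{Ju}u=\min\{\mc E(V):V\in\mc H,\ \E V=u\}.
\]
There is a minimizer $V^u$ such that
\begin{equation}\label{rep}
\Cov\big(g,\ip{\Sigma^{-1}u}X\big)=\E\ip{\nabla g}{V^u}\qquad\text{for all }g\in H^1(\nu).
\end{equation}
\end{lemma}
\begin{proof}
After replacing $x_j$ by $\sqrt{\om_j}\,x_j$, we may assume $\om=\one$. Put $f=\ip{\Sigma^{-1}u}{x-\mu}$ and $\mc A(V)=\E[\|DV\|^2_{\one}+\ip{U''V}V]$. If $\E V=u$, then $\mc A(V)=\mc E(V)+\ip{Bu}u$. So we have to show that the minimum of $\mc A$ is $\E f^2=\ip{\Sigma^{-1}u}u$.

For a test field let $\delta V=\ip{\nabla U}V-\operatorname{div}V$. Two applications of \eqref{ibp} give
\[
\E(\delta V)^2=\E\ip{\nabla\delta V}V=\E\Big[\ip{U''V}V+\sum_{i,j}\partial_jV_i\,\partial_iV_j\Big]\le\mc A(V).
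\]
Therefore $\ip{\Sigma^{-1}u}{\E V}^2=(\E f\delta V)^2\le\mc A(V)\,\E f^2$. By density, $\mc A(V)\ge\E f^2$ for all $V\in\mc H$ with mean $u$.

Conversely, exhaust the open orthant by bounded smooth convex domains $\Omega_k$. Let $\phi_k$ solve the Neumann problem $\delta\nabla\phi_k=f-c_k$ on $\Omega_k$, where $c_k$ is the $\nu$-average of $f$ there. Then
\[
\int_{\Omega_k}\ip{\nabla g}{\nabla\phi_k}\,d\nu=\int_{\Omega_k}g\,(f-c_k)\,d\nu .
\]
By the weighted Reilly formula \cite{KM}, whose boundary term is non-negative on a convex domain,
\[
\int_{\Omega_k}\big(\|D\nabla\phi_k\|_\one^2+\ip{U''\nabla\phi_k}{\nabla\phi_k}\big)d\nu\le\int_{\Omega_k}(f-c_k)^2d\nu\le\E f^2.
\]
The means of $\nabla\phi_k$ are bounded (take $g=x_j$), hence so are their $L^2$ norms, by the Poincar\'e inequality. A weak limit $V^u\in H^1(\nu;\R^n)$ satisfies \eqref{rep} and $\mc A(V^u)\le\E f^2$. Linear $g$ in \eqref{rep} give $\E V^u=u$. Since \eqref{rep} has no boundary term, the Gauss--Green formula shows that the normal trace of $V^u$ vanishes. Thus $V^u\in\mc H$.
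\end{proof}

The lemma gives $0\le[\beta]\le J\le\Sigma^{-1}$, and in particular $\beta_j\Sigma_{jj}\le1$. The definition of $J$ gives
\begin{equation}\label{alg}
\Sigma B=I-\Sigma J,\qquad B-B\Sigma B=J-J\Sigma J,
\end{equation}
and the last matrix lies between $0$ and $J$. Put $\kappa_j:=\ip{Jq_j}{q_j}$. Since $Be_j=Bq_j$, we conclude that
\begin{equation}\label{kappa}
0\le B_{jj}-\Var\zeta_j\le\kappa_j,\qquad
\e_j=h_j-\ip{\Sigma e_j}{Jq_j}\le h_j+\mu_j\sqrt{\kappa_j}.
\end{equation}
The last step uses the Cauchy--Schwarz inequality and $\ip{J\Sigma e_j}{\Sigma e_j}\le\Sigma_{jj}\le\mu_j^2$.

For independent exponential variables the minimizer is $ux/\mu$. When $B$ is large, this field has to be corrected so that $QV$ is nearly constant. Now $Q(ux/\mu)$ is linear in $x$, and a linear function of $X$ is the conditional mean of the same function of a noisy copy of $X$. Given the noisy copy, the error is thus a constant vector, and Lemma \ref{var} for the conditional law can remove it. The next lemma carries this out.

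\begin{lemma}\label{corr}
Let $X\sim\nu$ and $Z=X+\om^{-1/2}G$, where $G$ is an independent standard Gaussian vector. The law $\nu^Z$ of $X$ given $Z$ is the state with parameters $\beta+\om$ and $y+\om Z$. For $u\in\R^n$ put
\[
u^Z:=Q\big(u(\one-Z/\mu)\big),\qquad R:=\E\ip{J(\nu^Z)u^Z}{u^Z}.
\]
Then there is $W\in\mc H$ with $\E W=0$ such that $V:=ux/\mu+W$ satisfies
\begin{equation}\label{W}
\E\Big[\|DW\|_\om^2+\ip{B(V-u)}{V-u}+\sum_j\beta_jW_j^2\Big]\le3R.
\end{equation}
Consequently $\ip{Ju}u\le\sum_j(2\mu_j^{-2}+4\beta_j)u_j^2+6R$.
\end{lemma}
\begin{proof}
If $R=0$, then $u^Z=0$ and we take $W=0$. So let $0<R<\infty$. For each value of $Z$, choose a field $V^Z$ that has, under $\nu^Z$, mean $u^Z$ and energy at most $\ip{J(\nu^Z)u^Z}{u^Z}+R/2$. It can be taken from a fixed countable family of test fields, plus a field $vx$ that adjusts the mean. The choice can therefore be made measurably.

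Put $W(x):=\E[V^Z(x)\mid X=x]$. Then $\E W=\E u^Z=0$. Differentiating the Gaussian kernel gives
\[
\partial_jW_i=\E[\partial_jV_i^Z\mid X]+\sqrt{\om_j}\,\E[G_jV_i^Z\mid X].
\]
By the inequalities of Jensen and Bessel,
\[
\E\|DW\|_\om^2\le2\E\|DV^Z\|_\om^2+2\E\sum_i\om_i(V_i^Z)^2.
\]
So $W\in H^1(\nu;\R^n)$, and the zero traces pass to $W$ by Fubini's theorem. Since $\E[Z\mid X]=X$, we have $Q(uX/\mu-u)=-\E[u^Z\mid X]$. Hence $Q(V-u)=Q\,\E[V^Z-u^Z\mid X]$. By Jensen's inequality, the left-hand side of \eqref{W} is at most twice the expected energy of $V^Z$ under $\nu^Z$, which proves \eqref{W}. The last assertion follows from Lemma \ref{var} and $\E X_j^2\le2\mu_j^2$.
\end{proof}

\section{A dimension-free bound on the inverse covariance}\label{sec:core}
Conditioning on a noisy observation can make a few of the means $\mu_j$ very small. We therefore need a bound for all states, with weights that reflect the small means. Let $\mc Q:=(Q_{ij}^2)_{i,j}$. This matrix is symmetric, with row sums $h_j$. Put
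\[
\mc K:=\sum_{k\ge0}\frac1{(k+1)^2}\Big(\frac{\mc Q}h\Big)^k.
\]
Since $\sum_{i+j=k}(i+1)^{-2}(j+1)^{-2}\le16(k+1)^{-2}$, we have, entry by entry,
\begin{equation}\label{K}
I\le\mc K,\qquad\mc K\one\le2\cdot\one,\qquad\mc Q\mc K\le4h\mc K,\qquad\mc K^2\le16\mc K.
\end{equation}
For a state $\nu$ and $t\ge0$ define $\om^t(\nu):=\mc K(\mu^{-2}+\beta+t\one)$.

\begin{prop}\label{core}
There is an absolute constant $\Lambda_0$ such that, if $h\le c$, every state satisfies $J(\nu)\le\Lambda_0[\om^0(\nu)]$ as quadratic forms.
\end{prop}

We say that \emph{Property $(t,\Lambda)$} holds if $J(\nu)\le\Lambda[\om^t(\nu)]$ for all states $\nu$. The proof will show that this property improves itself.

Fix $t\ge0$ and a state $\nu$, and write $\om=\om^t(\nu)$. Let $X\sim\nu$, let $(G_r)$ be an independent standard Brownian motion in $\R^n$, and set
\[
Z_r:=rX+\om^{-1/2}G_r,\qquad0\le r\le2.
\]
Let $(\mc F_r)$ be the filtration generated by this process. The law $\nu_r$ of $X$ given $\mc F_r$ is the state with parameters $\beta+r\om$ and $y+\om Z_r$.

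\begin{lemma}\label{mom}
There is an absolute $c_0\in(0,1/2]$ such that, if Property $(t,\Lambda)$ holds with $\Lambda\ge1$ and $\Lambda h\le c_0$, then for all $j$ and $r\le2$
\[
\|\mu_j(\nu_r)^{-2}\|_2\le\|\om_j^t(\nu_r)\|_2\le C\om_j.
\]
The constant $C$ does not depend on $\Lambda$.
\end{lemma}
\begin{proof}
In any state, $\beta_j\Sigma_{jj}\le\sqrt{\beta_j\Sigma_{jj}}\le\sqrt{\beta_j}\,\mu_j$. So \eqref{one}, \eqref{kappa} and $h\le1/2$ give
\begin{equation}\label{invmu}
\mu_j^{-2}\le12\,(p_j^2+\beta_j+\kappa_j).
\end{equation}
The same bound holds with $B_{jj}$ in place of $\kappa_j$, because $\e_j\le\mu_j\sqrt{\Var\zeta_j}\le\mu_j\sqrt{B_{jj}}$.

Fix $j$ and $r$, and consider the continuous martingale $M_s:=\E[\zeta_j\mid\mc F_s]$. By \eqref{p},
\[
p_j(\nu_r)=p_j+(M_r-M_0)+\beta_j\E[X_j-\mu_j\mid\mc F_r]-\sqrt{\om_j}\,\E[G_{r,j}\mid\mc F_r].
\]
Here $p_j\le1/\mu_j\le\sqrt{\om_j}$ by \eqref{L2}, and $\beta_j\|X_j-\mu_j\|_4\le C\sqrt{\beta_j}\le C\sqrt{\om_j}$ by \eqref{L1}. Hence
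\begin{equation}\label{p4}
\|p_j(\nu_r)\|_4\le C\sqrt{\om_j}+\|M_r-M_0\|_4<\infty.
\end{equation}
The second form of \eqref{invmu} now shows that $D:=\max_i\|\om_i^t(\nu_r)\|_2/\om_i$ is finite. Property $(t,\Lambda)$ and \eqref{K} give
\[
\kappa_j(\nu_r)\le\Lambda\,(\mc Q\om^t(\nu_r))_j\le4\Lambda h\,\om_j^t(\nu_r),\qquad\text{so}\qquad\|\kappa_j(\nu_r)\|_2\le4\Lambda hD\om_j.
\]
For $s\le r$, the first part of \eqref{kappa}, applied to $\nu_s$ and to $\nu_r$, gives
\[
\E[\langle M\rangle_r-\langle M\rangle_s\mid\mc F_s]=\Var_{\nu_s}\zeta_j-\E[\Var_{\nu_r}\zeta_j\mid\mc F_s]\le\E[\kappa_j(\nu_r)\mid\mc F_s].
\]
As in the Garsia--Neveu lemma, it follows that
\[
\E\langle M\rangle_r^2=2\E\int_0^r(\langle M\rangle_r-\langle M\rangle_s)\,d\langle M\rangle_s\le2\E[\kappa_j(\nu_r)\langle M\rangle_r].
\]
The left-hand side is finite because $M_r\in L^4$. By the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities,
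\[
\|M_r-M_0\|_4^2\le C\|\langle M\rangle_r\|_2\le C\|\kappa_j(\nu_r)\|_2.
\]
Inserting these bounds into \eqref{p4} and \eqref{invmu}, we find for every $j$
\[
\|\mu_j(\nu_r)^{-2}\|_2+\beta_j+r\om_j+t\le C(1+\Lambda hD)\om_j.
\]
Now apply $\mc K$, and use Minkowski's inequality and $\mc K\om\le16\om$. This gives $D\le C(1+\Lambda hD)$, which proves the lemma if $c_0$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Assume Property $(t,\Lambda)$ with $\Lambda\ge1$ and $\Lambda h\le c_0$. Fix a state $\nu$ and $u\in\R^n$, and write $\tilde\mu=\mu(\nu_1)$. Since $\Sigma(\nu)\ge\E\Sigma(\nu_1)$ and matrix inversion is decreasing and convex, $J(\nu)\le\E J(\nu_1)$.

Conditionally on $\mc F_1$, apply Lemma \ref{corr} to $\nu_1$ with $Z=Z_2-Z_1$. The conditional state is $\nu_2$, and $u^Z=Q(u(\one-Z/\tilde\mu))$. By Lemma \ref{mom} and the Cauchy--Schwarz inequality,
\begin{align*}
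\ip{J(\nu)u}u&\le\sum_j\big(2\E\tilde\mu_j^{-2}+8\om_j\big)u_j^2+6\Lambda\sum_i\E\big[\om_i^t(\nu_2)(u_i^Z)^2\big]\\
&\le C\sum_j\om_ju_j^2+C\Lambda\sum_i\om_i\|u_i^Z\|_4^2.
\end{align*}
Given $\mc F_1$, the vector $Z$ is log-concave with mean $\tilde\mu$. Its covariance is at most $2[\om]^{-1}$, because $\Sigma(\nu_1)\le[\om]^{-1}$. So \eqref{L1}, Minkowski's inequality and Lemma \ref{mom} give
\[
\|u_i^Z\|_4^2\le C\Big\|\sum_jQ_{ij}^2u_j^2\,\om_j^{-1}\tilde\mu_j^{-2}\Big\|_2\le C\sum_jQ_{ij}^2u_j^2.
\]
As $\mc Q\om\le4h\om$, we obtain $J(\nu)\le C(1+\Lambda h)[\om]$. Thus Property $(t,\Lambda)$ implies Property $(t,\Lambda_0)$, for an absolute constant $\Lambda_0\ge2$.

The field $V=ux/\mu$ in Lemma \ref{var}, together with \eqref{L2}, shows that $J\le[\mu^{-2}+2\beta+\|B\|\one]$ in every state. So Property $(\|B\|,\Lambda_0)$ holds. Property $(t,\Lambda_0)$ trivially implies Property $(t/2,2\Lambda_0)$. If $2\Lambda_0h\le c_0$, the latter implies Property $(t/2,\Lambda_0)$ by the first part of the proof. By induction, Property $(2^{-k}\|B\|,\Lambda_0)$ holds for all $k$. Letting $k\to\infty$ finishes the proof.
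\end{proof}

\section{Asymptotic analysis}\label{sec:asym}
We first sharpen Proposition \ref{core} for states of mean $\one$. Write $\|u\|_h^2:=\sum_jh_ju_j^2$.

\begin{prop}\label{sharp}
Let $h\le c$, and let $\nu$ be a state with $\beta=0$ and $\mu=\one$.
\begin{enumerate}
\item $\|\Sigma\|\le2$, and $|\ip{(J-I)u}v|\le C\|u\|_h\|v\|_h$ for all $u,v\in\R^n$.
\item $0\le\e_j\le Ch_j$, and $\Cov(g,\zeta_j)^2\le Ch_j\,\E\|\nabla g\|^2$ for all $g\in H^1(\nu)$.
\item Let $\theta\in\ker B$ be a unit vector and $S=\ip\theta{X-\one}$. Then $|\Var S-1|\le C\|\theta\|_h^2$, and there is a field $V$ such that
\[
\E[Sg]=\E\ip{\nabla g}V\quad\text{for all }g\in H^1(\nu),\qquad\E\|V-\theta X\|^2\le C\|\theta\|_h^2.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Proposition \ref{core} gives $J\le CI$, so $\kappa_j\le Ch_j$. By \eqref{L2}, \eqref{one} and \eqref{kappa}, $p_j=1-\e_j\in[1/2,1]$. The energy $\mc E$ and the minimizers $V^u$ are taken with $\om=\one$.

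\emph{Lower bound on $J$.} Let $u^j:=\Sigma Bq_j=q_j-\Sigma Jq_j$ and $T^j:=V^{u^j}$. By \eqref{rep},
\begin{equation}\label{T}
\Cov(g,\zeta_j)=\E\ip{\nabla g}{T^j}.
\end{equation}
The vector $u^j$ minimizes $v\mapsto\ip{Jv}v+\ip{B(v-q_j)}{v-q_j}$. Comparison with $v=q_j$ gives $\E\|DT^j\|_\one^2\le\ip{Ju^j}{u^j}\le\kappa_j$. Also $\|u^j-q_j\|^2\le\|\Sigma\|\kappa_j$, since $J\Sigma J\le J$. Applying \eqref{KLS} to each component of $T^j$, we get
\begin{equation}\label{T2}
\E\|T^j\|^2\le C(1+\|\Sigma\|)h_j.
\end{equation}
Now $\partial_jU=p_j+\zeta_j-\E\zeta_j$. If $g$ vanishes on $\{x_j=0\}$, then \eqref{ibp} and \eqref{T} give
\begin{equation}\label{dir}
p_j\,\E g=\E\ip{\nabla g}{e_j-T^j}.
\end{equation}
Since $\E T_j^j=\e_j$, we have $\E\|e_j-T^j\|^2\le p_j^2+\E\|T^j\|^2$. Apply \eqref{dir} to $g=V_j^u$, use the Cauchy--Schwarz inequality and sum over $j$:
\[
\ip{\Sigma^{-1}u}u\ge\ip{Ju}u\ge\sum_j\E\|\nabla V_j^u\|^2\ge\sum_j\frac{u_j^2}{1+C(1+\|\Sigma\|)h_j}.
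\]
Thus $\|\Sigma\|\le1+C(1+\|\Sigma\|)h$, which forces $\|\Sigma\|\le2$ for small $h$. It follows that $\ip{Ju}u\ge\|u\|^2-C\|u\|_h^2$. The covariance bound in (2) follows from \eqref{T} and \eqref{T2}.

\emph{Upper bound on $J$.} Apply Lemma \ref{corr} to $\nu$ with the weight $\om^0(\nu)=\mc K\one\in[1,2]^n$. Here $\Cov Z\le3I$. Proposition \ref{core}, Lemma \ref{mom} with $t=0$ and $r=1$, and \eqref{L1} give
\[
R\le C\sum_i\|u_i^Z\|_4^2\le C\sum_{i,j}Q_{ij}^2u_j^2=C\|u\|_h^2.
\]
By \eqref{W}, the field $ux+W$ therefore satisfies
\[
\E\|DW\|_\one^2\le C\|u\|_h^2,\qquad\mc E(ux+W)\le\|u\|^2+2\sum_ju_j\,\E\,\partial_jW_j+C\|u\|_h^2.
\]
Since $\E W_j=0$, \eqref{dir} gives $\E\,\partial_jW_j=\E\ip{\nabla W_j}{T^j}$. By \eqref{T2}, the middle term is at most $C\|u\|_h^2$. So $\ip{Ju}u\le\mc E(ux+W)\le\|u\|^2+C\|u\|_h^2$, and (1) follows by polarization.

\emph{Proof of (2).} The vector $Ju^j=B(q_j-u^j)$ lies in the range of $Q$. Since $\|u^j\|\le C\sqrt{h_j}$,
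\[
\e_j=\ip{u^j}{e_j}=\ip{Ju^j}{q_j}-\ip{(J-I)u^j}{e_j}\le\kappa_j+C\sqrt{h_j}\,\|u^j\|\le Ch_j.
\]

\emph{Proof of (3).} As $V^u$ minimizes a quadratic form on an affine space,
\[
\mc E(ux+W-V^u)=\mc E(ux+W)-\ip{Ju}u\le C\|u\|_h^2.
\]
So the centered field $V^u-ux$ satisfies $\E\|D(V^u-ux)\|_\one^2\le C\|u\|_h^2$. By \eqref{KLS}, $\E\|V^u-uX\|^2\le C\|u\|_h^2$. Take $u=\Sigma\theta$ and $V=V^u$. From $B\theta=0$ we get $u=\theta-\Sigma(J-I)\theta$, so $\|u-\theta\|\le C\|\theta\|_h$ and $\|u\|_h\le C\|\theta\|_h$. This gives the claims on $V$. Finally, $\Var S-1=-\ip{(J-I)\theta}u$, which is bounded by (1).
\end{proof}

\begin{rem}\label{resc}
Suppose that $\beta=0$ and $\mu\in[1/2,2]^n$. Then $X/\mu$ is distributed according to a state of mean $\one$ for the matrix $[\mu]B[\mu]$. This rescaling replaces $J$ by $[\mu]J[\mu]$ and preserves $\e$. By \eqref{lev}, for $h\le c$ we obtain
\[
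\|\Sigma\|\le C,\qquad\e_j\le Ch_j,\qquad|\ip{(J-[\mu^{-2}])u}v|\le C\|u\|_h\|v\|_h.
\]
\end{rem}

The following lemma turns information on the logarithmic derivative of a density into a bound in total variation.

\begin{lemma}\label{oned}
Let $S$ have a log-concave density $e^{-\psi}$. Let $|a|\le1$, $0<\eta\le c$ and $T=\eta^{-1/8}$. Assume that on $[-T,T]$ the function $\psi$ is finite and $|\psi'(s)-s+a|\le\eta(1+|s|)^3$ almost everywhere. Then
\[
\tv(S-a,N)+\tv(S-\E S,N)\le C\eta.
\]
\end{lemma}
\begin{proof}
On $[-T,T]$ we have $|\psi(s)-\psi(0)-s^2/2+as|\le\eta(1+|s|)^4\le1$. By convexity, $\psi(s)-\psi(0)\ge T|s|/4$ outside this interval. Hence
\[
\int_\R(1+|s|)\,\big|e^{\psi(0)-\psi(s)}-e^{-s^2/2+as}\big|\,ds\le C\eta.
\]
After normalization, this gives $\tv(S-a,N)+|\E S-a|\le C\eta$, and the lemma follows.
\end{proof}

\begin{prop}\label{softmain}
In the situation of Proposition \ref{sharp} (3), the bounds \eqref{BE} and \eqref{cf} hold with $S$ in place of $\s^{-1}S_n$.
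\end{prop}
\begin{proof}
We start with \eqref{cf}. Let $\phi(t)=\E e^{\ii tS}$. By Proposition \ref{sharp} (3),
\[
\phi'(t)=-t\,\E[e^{\ii tS}\ip\theta V]=-t\sum_j\theta_j^2\,\E[X_je^{\ii tS}]+O(\sqrt h\,|t|).
\]
Apply \eqref{ibp} to $g=X_je^{\ii tS}$ and use Proposition \ref{sharp} (2). This gives
\[
(1-\ii t\theta_j)\,\E[X_je^{\ii tS}]=\phi(t)+O\big(\sqrt h\,(1+|t|)\big),
\]
and therefore
\[
\phi'(t)=-\sum_j\frac{t\theta_j^2}{1-\ii t\theta_j}\,\phi(t)+O\big(\sqrt h\,(|t|+t^2)\big),
\]
with absolute implied constants. The characteristic function $\phi_0(t)=\prod_je^{-\ii t\theta_j}(1-\ii t\theta_j)^{-1}$ of $\sum_j\theta_j(Y_j-1)$ solves the equation without the error term, and $|\phi_0|$ decreases in $|t|$. Variation of constants yields \eqref{cf}.

For \eqref{BE}, put
\[
\Delta:=\sum_j(h_j+\theta_j^2)\theta_j^2,\qquad\eta:=\Big|\sum_j\theta_j^3\Big|+\Delta.
\]
We may assume that $\eta$ is smaller than any given absolute constant. Note that $\|\theta\|_{\max}\le\Delta^{1/4}$. The idea is to treat the value of $S$ as one more constraint. Let $\g\ge1/\Delta$ and $\tilde S:=S+\g^{-1/2}N$, with $N$ independent of $X$. Let $e^{-\psi}$ be the density of $\tilde S$, and set
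\[
\xi(s):=\E[X\mid\tilde S=s]-\one,\qquad\rho(s):=\|\theta\xi(s)\|,\qquad\ell(s):=\ip{\theta^2}{\xi(s)}.
\]

\emph{Step 1: the values at $s=0$.} Let $\chi$ be $1$ or one of the $X_j$. For bounded Lipschitz $g$,
\[
\E[\chi\tilde Sg(\tilde S)]=\E\big[\chi g'(\tilde S)(\ip\theta V+\g^{-1})\big]+\E[g(\tilde S)\ip{\nabla\chi}V].
\]
Proposition \ref{sharp} gives $\|\ip\theta V-1\|_2\le C\sqrt\Delta$ and $\|V_j\|_2\le C\Delta^{1/4}$. The solutions of Stein's equation for indicator functions satisfy $|g|,|g'|\le C$, see \cite[Chapter 2]{CGS}. So the probability densities $e^{-\psi}$ and $(1+\xi_j)e^{-\psi}$ are within $C\Delta^{1/4}$ of the standard normal density in $L^1$. They are marginals of log-concave densities, hence log-concave. If log-concave densities converge in $L^1$ to the normal density, then their logarithms, being concave, converge locally uniformly together with their derivatives. By taking $\Delta$ small, we may thus assume that $|\psi'(0)|\le1$ and that $\|\xi(0)\|_{\max}$ is smaller than any given absolute constant.

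\emph{Step 2: differential inequalities.} The law of $X$ given $\tilde S=s$ is a state with $\beta=0$ for the matrix $B'=B+\g\theta\theta^t$. The projection onto the range of $B'$ is $Q+\theta\theta^t$, with diagonal entries $h_j+\theta_j^2$. Denote the matrices of this state by $\Sigma_s$ and $J_s$. Since $B'\theta=\g\theta$, differentiation and \eqref{alg} give
\[
\xi'=\g\Sigma_s\theta=\theta-\Sigma_sJ_s\theta,\qquad
\psi''=\g-\g^2\ip{\Sigma_s\theta}\theta=\ip{J_s\theta}\theta-\|\Sigma_s^{1/2}J_s\theta\|^2.
\]
Suppose that $\|\xi(s)\|_{\max}\le1/2$. By Remark \ref{resc}, $\|\Sigma_s\|\le C$ and
\[
\|J_s\theta-\theta\|\le C(\rho+\sqrt\Delta),\qquad|\ip{J_s\theta}\theta-1+2\ell|\le C(\rho^2+\Delta).
\]
Also $\|\Sigma_s^{1/2}\theta\|^2\le1/\g\le\Delta$, because $\psi''\ge0$. At such $s$ we therefore have
\begin{equation}\label{ode}
\|\xi'-\theta\|\le C(\rho+\sqrt\Delta),\qquad|\psi''-1+2\ell|\le C(\rho^2+\Delta).
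\end{equation}

\emph{Step 3: integration.} Put $\alpha:=\rho(0)+\Delta^{1/4}$, which is small by Step 1, and $T:=\alpha^{-1/2}$. Consider the largest interval around $0$ in $[-T,T]$ on which $\|\xi\|_{\max}\le1/2$. On it, \eqref{ode} gives $\|\theta\xi'\|\le C(\sqrt\Delta+\Delta^{1/4}\rho)$. Since $\Delta^{1/4}T\le1$, Gronwall's lemma yields
\begin{equation}\label{gron}
\rho(s)\le C(\rho(0)+\sqrt\Delta\,|s|)\le C\alpha,\qquad\|\theta\xi'(s)\|\le C(\sqrt\Delta+\Delta^{1/4}\rho(0)).
\end{equation}
By \eqref{ode} again, $\|\xi'\|_{\max}\le C\alpha$, so $\|\xi(s)\|_{\max}\le\|\xi(0)\|_{\max}+C\sqrt\alpha<1/2$. The interval is therefore all of $[-T,T]$.

Each of the functions $\Phi=\theta\xi$ and $\Phi=\ell$ satisfies $\E\Phi(\tilde S)=0$ and $\E\|\Phi(\tilde S)\|^2\le\sum_j\theta_j^2\Var X_j\le1$. By \eqref{L1}, $\mathbb P(|\tilde S|>T)\le C\alpha^8$. Hence
\begin{equation}\label{avg}
\|\Phi(0)\|\le2\,\E\big[\|\Phi(\tilde S)-\Phi(0)\|;\,|\tilde S|\le T\big]+C\alpha^4.
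\end{equation}
For $\Phi=\theta\xi$, this and \eqref{gron} give $\rho(0)\le C(\sqrt\Delta+\Delta^{1/4}\rho(0)+\rho(0)^4)$. As $\rho(0)$ and $\Delta$ are small, $\rho(0)\le C\sqrt\Delta$. So $\alpha^4\le C\Delta$, $T\ge c\Delta^{-1/8}$, and $\rho(s)\le C\sqrt\Delta\,(1+|s|)$ on $[-T,T]$. Next,
\[
|\ell'(s)|\le\Big|\sum_j\theta_j^3\Big|+\sqrt\Delta\,\|\xi'(s)-\theta\|\le C\eta(1+|s|)
\]
on $[-T,T]$, so \eqref{avg} gives $|\ell(0)|\le C\eta$. Now \eqref{ode} shows that
\[
|\psi''(s)-1|\le C\eta(1+|s|)^2\qquad\text{for }|s|\le c\eta^{-1/8}.
\]
Lemma \ref{oned}, with $a=-\psi'(0)$ and $C\eta$ in place of $\eta$, gives $\tv(\tilde S,N)\le C\eta$. Finally let $\g\to\infty$ and use that $\tv$ is lower semicontinuous under weak convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Rescale so that $\E X=\one$. Then $K_n=(\one+F)\cap\Rp$, and $F\cap\Rp=\{0\}$ by compactness. Let $X^\g$ have density proportional to $e^{-\g\|Q(x-\one)\|^2/2}$ on $\Rp$, and let $\mu^\g$ be its mean. By Lemma \ref{soft}, $X^\g\to X$ in distribution and with all moments, so $\mu^\g\to\one$.

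The law of $X^\g/\mu^\g$ is a state with $\beta=0$ and mean $\one$ for the matrix $\g[\mu^\g]Q[\mu^\g]$. The kernel of this matrix is $[\mu^\g]^{-1}F$, so its leverage scores converge to the $h_j$. Apply Propositions \ref{sharp} (3) and \ref{softmain} to the unit vector in the direction of $\theta/\mu^\g$, and let $\g\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
The right-hand side of \eqref{BE} is at most $C(\|\theta\|_{\max}+h)$, which proves sufficiency in (1). Conversely, if $\s^{-1}S_n\to N$, taking absolute values in \eqref{cf} at $t=1$ gives $\sum_j\log(1+\theta_j^2)\to1$. This sum is at most $1-\frac16\sum_j\theta_j^4$, so $\|\theta\|_{\max}\to0$.

For (2), fix $(t_1,\dots,t_k)\ne0$ and choose $\lambda$ with $z\lambda=\sum_it_ie_{j_i}$. Then $\|\s\theta-z\lambda\|\le\sqrt h\sum_i|t_i|\to0$. By \eqref{cf} at $t=\s$, $\E e^{\ii S_n}\to\E e^{\ii\sum_it_i(Y_i-1)}$.
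\end{proof}

\section{The entropy center and the barycenter}\label{sec:ent}
In this section we rescale so that the entropy center is $\one$. Then $K_n=(\one+F)\cap\Rp$, $P\one=0$ and $\s^{-1}S_n^*=\ip\theta X$. Both proofs rest on \eqref{one}. For a state with $\beta=0$, it gives
\begin{equation}\label{cone}
p\mu=\one-\e,\qquad0\le\e_j\le1,\qquad\sum_j\e_j=\operatorname{tr}(\Sigma B)\le\operatorname{rank}B,
\end{equation}
where we used \eqref{L2} and $B\le\Sigma^{-1}$.

\begin{proof}[Proof of Theorem \ref{entropy}]
For $y\in F$, let $\mu(y)$ be the mean of the law on $K_n$ with density proportional to $e^{\ip yx}$. The state with density proportional to $e^{\ip yx-\g\|Q(x-\one)\|^2/2}$ has $Pp=-y$, by \eqref{p}. Let $\g\to\infty$ along a subsequence and use Lemma \ref{soft} and \eqref{cone}. We obtain $\e(y)\in[0,1]^n$ such that $P((\one-\e(y))/\mu(y))=-y$. With $\xi:=\mu(y)-\one\in F$, this reads
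\begin{equation}\label{fix}
P\Big(\frac{\xi+\e(y)}{\mu(y)}\Big)=y.
\end{equation}
By Remark \ref{resc}, $\e_j(y)\le Ch_j$ whenever $\|\xi\|_{\max}\le1/4$.

Since $\one$ lies in the relative interior of $K_n$, the function $\int_{K_n}e^{\ip y{x-\one}}dx$ has a minimizer $y_0\in F$, and $\mu(y_0)=\one$. By \eqref{fix}, $y_0=P\e(y_0)$. Let $y=sy_0$ with $0\le s\le1$, and suppose that $\|\xi\|_{\max}\le1/4$. By \eqref{fix},
\[
v:=\frac\xi{\mu(y)}+d\in F^\perp,\qquad\text{where }d:=\frac{\e(y)}{\mu(y)}-s\,\e(y_0).
\]
Here $|d_j|\le Ch_j$, so $\|d\|\le C\sqrt{hm}$. From $\ip v\xi=0$ we get $\|\xi\|\le C\|d\|$, and then $\|v\|\le C\|d\|$. By \eqref{lev}, $\|v\|_{\max}\le\sqrt h\,\|v\|$. Thus
\begin{equation}\label{close}
\|\xi\|\le C\sqrt{hm},\qquad\|\xi\|_{\max}\le Ch\sqrt m\le1/8.
\end{equation}
As $\xi$ is continuous in $s$ and vanishes at $s=1$, \eqref{close} holds for all $s\in[0,1]$. At $s=0$ we have $\xi=\mu-\one$ with $\mu:=\E X$. This proves the bound on the means, and also $\s^{-1}|S_n^*-S_n|=|\ip\theta\xi|\le C\sqrt{hm}$.

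Mark with a prime the quantities that belong to the center $\mu$. Then $h'\le16h$ and $(\s'/\s)\theta'=P'(\mu\theta)$. Since $P'(\theta/\mu)=\theta/\mu$,
\[
\|(\s'/\s)\theta'-\theta\|\le\|\mu\theta-\theta/\mu\|+\|\theta/\mu-\theta\|\le Ch\sqrt m.
\]
Hence $|\s'/\s-1|+\|\theta'-\theta\|\le Ch\sqrt m$. The remaining assertions now follow from Theorem \ref{main} and Corollary \ref{iff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Put $\delta:=\|\theta\|_{\max}$. We may assume that $m\delta$ is small. Let $e^{-\psi}$ be the density of $\ip\theta X$, and let $Q':=Q+\theta\theta^t$. For $|s|<1/\delta$ the point $\one+s\theta$ has positive coordinates. Consider the state with density proportional to $e^{-\g\|Q'(x-\one-s\theta)\|^2/2}$, and let $I_\g(s)$ be its normalizing integral. By \eqref{p},
\[
p=\g Q'(\mu-\one-s\theta),\qquad(\log I_\g)'(s)=\ip p\theta.
\]
The functions $\log I_\g$ are concave. By Lemma \ref{soft} they converge to $-\psi$, up to additive constants. So their derivatives converge to $-\psi'$ wherever it exists.

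Fix such a point $s$, with $|s|\le1/(2\delta)$. The means converge to the barycenter $\one+\xi$ of the slice $K_n\cap\{\ip\theta x=s\}$, which has positive coordinates. By \eqref{cone}, $p$ and $\e$ converge along a subsequence. Write the limit of $p$ as $\one+v$. Then
\[
\xi\in F,\quad\ip\xi\theta=s,\quad Pv=-\psi'(s)\theta,\quad\xi+v+\xi v=-\e,\quad\e_j\ge0,\quad\sum_j\e_j\le m+1.
\]
We claim that $\xi_jv_j\le\e_j$. Both $\xi_j$ and $v_j$ are at least $-1$, and $(1+\xi_j)(1+v_j)=1-\e_j\le1$, so they are not both positive. If both are negative, then $\xi_jv_j\le|\xi_j|\le\e_j$. This proves the claim. Since $\ip\xi v=-s\psi'(s)$, it follows that
\[
\sum_j|\xi_jv_j|\le2(m+1)+s\psi'(s).
\]
Taking the scalar product of $\xi+v+\xi v=-\e$ with $\theta$, we obtain
\[
|\psi'(s)-s|\le\delta\big(3(m+1)+s\psi'(s)\big)\le\delta\big(3(m+1)+s^2\big)+\tfrac12|\psi'(s)-s|.
\]
So $|\psi'(s)-s|\le12m\delta(1+s^2)$ for almost all $|s|\le1/(2\delta)$. Lemma \ref{oned}, with $a=0$ and $\eta=12m\delta$, completes the proof.
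\end{proof}

\end{document}
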